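# A short self-contained proof of the global $L^p$ bound for Fourier integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Sugimoto proved that a class of Fourier integral operators of the critical order $-(n-1)|1/p-1/2|$ is bounded on $L^p(\mathbb R^n)$. We give an elementary proof that does not assume the local theorem of Seeger, Sogge and Stein. It uses no Hardy space, no complex interpolation and no angular decomposition of the operator. The kernel is estimated by integrating by parts along one vector field, and the dyadic pieces are summed by one stopping time.

## 1. Introduction

Let $S^m$ be the class of smooth functions on $\mathbb R^n\times\mathbb R^n\times\mathbb R^n$ with
$$|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a(x,y,\xi)|\le C_{\alpha\beta\gamma}\langle\xi\rangle^{m-|\gamma|},\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2}.$$
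For a real phase $\Phi$ and $f\in C_c^\infty(\mathbb R^n)$, put
$$P_af(x)=\iint e^{i\Phi(x,y,\xi)}a(x,y,\xi)f(y)\,dy\,d\xi .$$
Throughout, $n\ge1$, $1<p<\infty$, and
$$d=n-1,\qquad s=d\,|1/p-1/2|.$$

**Theorem** ([RS1, Theorem 1.4]). *Let $\Phi=x\cdot\xi-\varphi(y,\xi)$, where $\varphi$ is real and smooth, and assume:*

1. *the components of $\nabla_\xi\varphi(y,\xi)-y$ lie in $S^0$;*
2. *$|\det\partial_y\partial_\xi\varphi|\ge c_0>0$ everywhere;*
3. *for some $R>0$, $\varphi(y,\lambda\xi)=\lambda\varphi(y,\xi)$ whenever $|\xi|\ge R$ and $\lambda\ge1$.*

*Then $P_a$ is bounded on $L^p(\mathbb R^n)$ for every $a\in S^{-s}$.*

### Previous proofs

The local theorem is due to Seeger, Sogge and Stein [SSS]. The order is sharp, by work of Miyachi [M] and Peral [P].

The proof in [RS1], and in its later version [RS2], globalises an $H^1\to L^1$ estimate. It quotes four substantial results:

- the local $H^1\to L^1$ theorem of [SSS] for the operator and its adjoint, with uniform constants obtained by retracing that proof;
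- the global $L^2$ theorem of Asada and Fujiwara [AF];
- the atomic decomposition of $H^1$;
- complex interpolation between $H^1$ and $L^2$ [FS].

More general global theorems were proved later. Israelsson, Rodríguez-López and Staubach [IRS] use the second dyadic decomposition of [SSS] and the globalisation of Ruzhansky and Sugimoto. Hassell, Portal and Rozendaal [HPR], building on Smith [Sm], use wave packets and tent spaces. For the local theorem, Pramanik, Rogers and Seeger [PRS] sum the dyadic pieces by means of the Fefferman–Stein sharp function.

### What is new

The proof below uses none of the four results listed above. It makes three simplifications.

- **Globalisation** is done directly in $L^p$, where it takes one paragraph (Lemma 1). A reader who grants the results quoted in [RS1] needs only this lemma; see §5. The rest of the paper proves the local theorem from scratch.
- **The kernel estimate** (6) comes from a single complex vector field, the same at all frequencies. It replaces the second dyadic decomposition.
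- **The summation** at the critical order (Lemma 3) gives the strong $L^p$ bound directly, from Chebyshev's inequality and the dyadic maximal theorem.

To my knowledge, the proof of Lemma 3 and the resulting proof of the theorem are new. Several ideas are borrowed. The statement of Lemma 3 is of the same kind as the main result of [PRS], which also needs no cancellation. Matching frequencies to the sizes of stopping cubes goes back to Fefferman [F]. The exceptional sets are essentially those of [SSS], and the function $|W|$ below is akin to the pseudodistance of [Sm]. Lemma 1 is a standard localisation argument, and Lemma 2 is the classical $TT^*$ argument [St, Ch. IX].

Apart from Plancherel's theorem, Schur's test and Sobolev's inequality on a cube, we use three textbook facts.

- **Hadamard's theorem** [Sc, Theorem 1.22]. A $C^1$ map $\mathbb R^n\to\mathbb R^n$ whose derivative has a uniformly bounded inverse is a diffeomorphism.
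- **The maximal theorem** [St]. The dyadic maximal operator $M$ is bounded on $L^p$.
- **The Calderón–Zygmund theorem** [St, Ch. I], only for $n=1$. An $L^2(\mathbb R)$-bounded operator whose kernel satisfies $|\partial_{x,y}^\alpha k|\lesssim|x-y|^{-1-|\alpha|}$ for $|\alpha|\le1$ is bounded on $L^p(\mathbb R)$, with norm controlled by these bounds.

Implicit constants depend only on $n,p,R,c_0$ and finitely many of the symbol bounds for the amplitude and for $\nabla_\xi\varphi-y$.

## 2. Localisation and the $L^2$ bound

Write
$$z=z(x,y,\xi)=\nabla_\xi\Phi=x-\nabla_\xi\varphi(y,\xi).$$
By hypotheses 1 and 2, the matrix $\partial_y\partial_\xi\varphi$ and its inverse are bounded. Hadamard's theorem therefore gives:
$$y\mapsto\nabla_\xi\varphi(y,\xi)\ \text{ and }\ \xi\mapsto\nabla_y\varphi(y,\xi)\ \text{ are uniformly bi-Lipschitz diffeomorphisms.}\tag{1}$$
By hypothesis 3 and Euler's identity,
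$$\Phi=\xi\cdot z,\qquad z(x,y,\lambda\xi)=z(x,y,\xi)\qquad(|\xi|\ge R,\ \lambda\ge1).\tag{2}$$
In particular, for $|\xi|\ge R$ the vector $\nabla_y\varphi=(\partial_y\partial_\xi\varphi)\xi$ has length comparable to $|\xi|$ and obeys the $S^1$ estimates.

Integration by parts in $y$ now shows that the inner integral defining $P_af(x)$ decays rapidly in $\xi$. Fix a smooth $\chi$ equal to $1$ for $|\xi|\le R$ and to $0$ for $|\xi|\ge2R$. By Fatou's lemma it suffices to treat the amplitudes $\chi(2^{-J-1}\xi)a$, with bounds independent of $J$. So all kernels below are absolutely convergent integrals.

**Lemma 1.** *Let $\Phi$ be any real smooth phase with $\nabla_\xi\Phi-(x-y)\in S^0$. There is $L$ such that, for $a\in S^0$ with bounded $\xi$-support,*
$$\|P_a\|_{p\to p}\lesssim1+\sup_B\|1_BP_a1_B\|_{p\to p},$$
*where $B$ runs over the balls of radius $L$.*

*Proof.* Choose $L_0\ge1$ so that $|\nabla_\xi\Phi|\ge|x-y|/2$ when $|x-y|\ge L_0$. In that region $v=\nabla_\xi\Phi/|\nabla_\xi\Phi|^2$ satisfies $|\partial_\xi^\gamma v|\lesssim|x-y|^{-1}\langle\xi\rangle^{-|\gamma|}$. Integrating by parts $n+1$ times with $v\cdot\nabla_\xi$ shows that the kernel of $P_a$ is $O(|x-y|^{-n-1})$ there.

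Tile $\mathbb R^n$ by unit cubes $Q$, and let $B_Q$ be the concentric balls of radius $L=L_0+\sqrt n$. The operator $P_a-\sum_Q1_{B_Q}P_a1_Q$ has kernel $O(\langle x-y\rangle^{-n-1})$, so it is bounded on $L^p$. Since the balls have bounded overlap,
$$\Big\|\sum_Q1_{B_Q}P_a1_Qf\Big\|_p^p\lesssim\sum_Q\|1_{B_Q}P_a1_Qf\|_p^p\le\sup_B\|1_BP_a1_B\|_{p\to p}^p\,\|f\|_p^p.\qquad\square$$

After multiplying by smooth cutoffs, we may thus assume that **$a$ vanishes unless $x$ and $y$ lie in a ball $B$ of radius $2L$.** No constant below depends on the centre of $B$.

**Lemma 2.** *If $b\in S^0$ has bounded $\xi$-support and vanishes unless $x,y\in B$, then $\|P_b\|_{2\to2}\lesssim1$.*

*Proof.* Fourier inversion in $x$ gives
$$b(x,y,\xi)=\int e^{ix\cdot\zeta}\langle\zeta\rangle^{-n-1}b_\zeta(y,\xi)\,d\zeta,$$
with $b_\zeta$ bounded in $S^0$ and vanishing for $y\notin B$. By Minkowski's inequality and Plancherel's theorem, it suffices to bound
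$$Uf(\xi)=\int e^{-i\varphi(y,\xi)}b_\zeta(y,\xi)f(y)\,dy$$
on $L^2$, uniformly in $\zeta$. The kernel of $UU^*$ is
$$\int e^{-i\psi(y)}b_\zeta(y,\xi)\overline{b_\zeta(y,\eta)}\,dy,\qquad\psi(y)=\varphi(y,\xi)-\varphi(y,\eta).$$
By (1), $|\nabla\psi|\gtrsim|\xi-\eta|$. By hypothesis 1, $|\partial^\alpha\psi|\lesssim|\xi-\eta|$ for $|\alpha|\ge1$. Integration by parts bounds the kernel by $C\langle\xi-\eta\rangle^{-n-1}$, and Schur's test applies. $\square$

This proves the theorem for $p=2$.

## 3. The summation lemma

Let $\mathcal D_j$ be the family of dyadic cubes of side $2^{-j}$. Let $E_j$ replace a function by its average on each of these cubes.

**Lemma 3.** *Let $n\ge2$ and $1<p<2$. Let $T_0,\dots,T_J$ be operators with bounded, compactly supported kernels $K_j$. Assume:*

**(I)** *For all $f_0,\dots,f_J\in L^2$,*
$$\Big\|\sum_jT_jf_j\Big\|_2^2\lesssim\sum_j\big\|E_j|f_j|\big\|_2^2.$$

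**(II)** *For each $k\ge0$ and $Q\in\mathcal D_k$ there is a set $Q^*$ with $|Q^*|\lesssim2^{kd}|Q|$ and*
$$\int_{\mathbb R^n\setminus Q^*}|K_j(x,y)|\,dx\lesssim2^{kd/2}\qquad\text{for all }y\in Q\text{ and all }j.$$

*Then $T=\sum_j2^{-js}T_j$ is bounded on $L^p$, with a bound independent of $J$.*

*Proof.* Let $f$ be bounded with compact support. Put
$$F_j=E_j|f|,\qquad u_j=2^{-jd/p}F_j,\qquad m_j=\max_{0\le k\le j}u_k,\qquad m_{-1}=0.$$
The functions $F_j,u_j,m_j$ are constant on each cube of $\mathcal D_j$.

Fix $t>0$. For $0\le k\le J$, select the cubes $Q\in\mathcal D_k$ on which $m_{k-1}\le t<m_k$, and write $k=k(Q)$. On such a cube $u_k=m_k>t$. The set $\{m_j>t\}$ is the disjoint union of the selected cubes with $k(Q)\le j$. Hence $Tf=g+\sum_Qh_Q$, where $Q$ runs over the selected cubes and
$$g=\sum_j2^{-js}T_j(f1_{\{m_j\le t\}}),\qquad h_Q=\sum_{j\ge k(Q)}2^{-js}T_j(f1_Q).$$

Since $s=d/p-d/2$, we have $2^{-2js}F_j^2=2^{jd}u_j^2$. So (I) gives
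$$\|g\|_2^2\lesssim\sum_j2^{jd}\int_{\{m_j\le t\}}u_j^2.$$
For a selected $Q\in\mathcal D_k$, we use (II) together with $s>0$ and $u_k>t$:
$$\int_{\mathbb R^n\setminus Q^*}|h_Q|\lesssim2^{-ks}2^{kd/2}\int_Q|f|=2^{kd}\int_Qu_k,\qquad|Q^*|\lesssim\frac{2^{kd}}t\int_Qu_k.$$
On $Q$ we may write $u_k=u_k^2/m_k$. Chebyshev's inequality then yields
$$\begin{aligned}
|\{|Tf|>2t\}|&\le\frac{\|g\|_2^2}{t^2}+\sum_Q\Big(|Q^*|+\frac1t\int_{\mathbb R^n\setminus Q^*}|h_Q|\Big)\\
&\lesssim\int\sum_j2^{jd}u_j^2\Big(\frac{1_{\{m_j\le t\}}}{t^2}+\frac{1_{\{m_j>t\}}}{t\,m_j}\Big).
\end{aligned}$$
Here and below, terms with $m_j=0$ (hence $u_j=0$) are omitted.

Multiply by $t^{p-1}$ and integrate over $t>0$. Because $1<p<2$, each of the two terms in the bracket contributes a constant times $m_j^{p-2}$. With $G_j=2^{jd/p}m_j$, we obtain
$$\|Tf\|_p^p\lesssim\int\sum_j2^{jd}u_j^2m_j^{p-2}=\int\sum_jF_j^2G_j^{p-2}.\tag{3}$$

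At each point $F_j\le\min(G_j,Mf)$. Moreover $G_{j+1}\ge2^{d/p}G_j$, because $m_j$ is nondecreasing. Comparison with two geometric series gives
$$\sum_jF_j^2G_j^{p-2}\le\sum_{j:\,G_j\le Mf}G_j^p+(Mf)^2\sum_{j:\,G_j>Mf}G_j^{p-2}\lesssim(Mf)^p.$$
By (3) and the maximal theorem, $\|Tf\|_p\lesssim\|f\|_p$. $\square$

## 4. Proof of the theorem

The function $\beta(\xi)=\chi(\xi/2)-\chi(\xi)$ is supported in $A=\{R\le|\xi|\le4R\}$, and
$$\chi(2^{-J-1}\xi)\,a=\chi(\xi)\,a+\sum_{j=0}^J2^{-js}a_j,\qquad a_j=2^{js}\beta(2^{-j}\xi)\,a.$$
The operator $P_{\chi a}$ has a bounded kernel vanishing outside $B\times B$, so it is bounded on $L^p$. The $a_j$ are bounded in $S^0$. Let $T_j=P_{a_j}$, with kernel $K_j$.

For $n\ge2$ we verify (I) and (II) for both families $(T_j)$ and $(T_j^*)$. Lemma 3 then proves the theorem for $p<2$. It also proves it for $p>2$ by duality, since $s$ is the same for $p$ and $p'$.

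### Condition (I)

Fix $|\alpha|\le n$. The function $2^{-j|\alpha|}\partial_y^\alpha K_j$ is the kernel of $P_{b_j}$, where
$$b_j=2^{-j|\alpha|}e^{-i\Phi}\partial_y^\alpha(e^{i\Phi}a_j).$$
These amplitudes are supported where $\xi\in2^jA$. They are bounded in $S^0$, because $\nabla_y\Phi$ obeys the $S^1$ estimates there. Thus Lemma 2 applies to $\sum_j\pm b_j$, uniformly in the signs. Averaging $\|\sum_j\pm P_{b_j}^*g\|_2^2$ over the signs gives
$$\sum_j\|2^{-j|\alpha|}\partial^\alpha T_j^*g\|_2^2\lesssim\|g\|_2^2.$$
By Sobolev's inequality on each cube,
$$\sum_j\sum_{Q\in\mathcal D_j}|Q|\sup_Q|T_j^*g|^2\lesssim\sum_{|\alpha|\le n}\sum_j\|2^{-j|\alpha|}\partial^\alpha T_j^*g\|_2^2\lesssim\|g\|_2^2.$$
The Cauchy–Schwarz inequality now gives (I):
$$\Big|\Big\langle\sum_jT_jf_j,g\Big\rangle\Big|\le\sum_j\sum_{Q\in\mathcal D_j}\sup_Q|T_j^*g|\int_Q|f_j|\lesssim\Big(\sum_j\big\|E_j|f_j|\big\|_2^2\Big)^{1/2}\|g\|_2.$$
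For the family $(T_j^*)$, use $\partial_x$ in place of $\partial_y$.

### Condition (II)

For $\xi\in A$, define a vector field and a function by
$$X=(\xi+iz)\cdot\nabla_\xi,\qquad W=\Phi+i|z|^2.$$
By (2),
$$X\Phi=W,\qquad Xz_\mu=i\sum_\nu z_\nu\,\partial_{\xi_\nu}z_\mu.\tag{4}$$
If $|W|\le r$, then $|\xi\cdot z|\le r$ and $|z|\le\sqrt r$. Since $z$ is a translate of $x$,
$$|\{x:|W(x,y,\xi)|\le r\}|\lesssim r^{(n+1)/2}\qquad(r>0,\ \xi\in A).\tag{5}$$

**The kernel.** We claim that if $W(x,y,\cdot)$ has no zero on $A$, then
$$|K_j(x,y)|\lesssim\int_A|W(x,y,\xi)|^{-n}\,d\xi.\tag{6}$$

We may assume $x,y\in B$, so that $z$ and all its $\xi$-derivatives are $O(1)$. By (4) and induction, each $X^\ell W$ is a linear combination of $\Phi$ and the products $z_\mu z_\nu$. The coefficients and all their $\xi$-derivatives are $O(1)$. Hence $|X^\ell W|\lesssim|W|$, and therefore $|X^\ell(1/W)|\lesssim1/|W|$.

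Put $\lambda=2^j$ and $c(\xi)=a_j(x,y,\lambda\xi)$. This function is supported in $A$, and it and its derivatives are $O(1)$. By (4), $\lambda e^{i\lambda\Phi}=(iW)^{-1}Xe^{i\lambda\Phi}$. Rescaling and integrating by parts $n$ times gives
$$K_j(x,y)=\lambda^n\int e^{i\lambda\Phi}c\,d\xi=\int e^{i\lambda\Phi}\Big(X^{\mathsf t}\circ\frac1{iW}\Big)^nc\,d\xi,$$
where $X^{\mathsf t}=-X-\operatorname{div}_\xi(\xi+iz)$. Each term of the last integrand is a bounded function times $n$ factors of the form $X^\ell(1/W)$. This proves (6).

**The integral outside $Q^*$.** For a dyadic cube $Q$ of side $r=2^{-k}\le1$, define the open set
$$Q^*=\{x:\ |W(x,y,\xi)|<r\text{ for some }y\in Q,\ \xi\in A\}.$$
Let $y\in Q$. Apply (6), and then apply (5) on the sets where $2^\ell r\le|W|<2^{\ell+1}r$:
$$\int_{\mathbb R^n\setminus Q^*}|K_j(x,y)|\,dx\lesssim\int_A\int_{|W|\ge r}|W|^{-n}\,dx\,d\xi\lesssim\sum_{\ell\ge0}(2^\ell r)^{-n+(n+1)/2}\lesssim r^{-d/2}=2^{kd/2}.$$

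**The measure of $Q^*$.** Choose a $\sqrt r$-net of $O(r^{-d/2})$ points on the sphere $|\xi|=R$. Let $x\in Q^*$, with $y$ and $\xi$ as in the definition. By (2), shrinking $\xi$ radially does not increase $|W|$, so we may take $|\xi|=R$. At $(x,y,\xi)$ we have $|\Phi|<r$ and $|\nabla_\xi\Phi|=|z|<\sqrt r$.

Move $\xi$ to a nearest net point $\xi'$. Since $\nabla_\xi^2\Phi$ is bounded, Taylor's formula shows that we still have $|\Phi|\lesssim r$ and $|z|\lesssim\sqrt r$. Next move $y$ to the centre $y_Q$ of $Q$. This changes $z$ and $\Phi=\xi'\cdot z$ by $O(r)$. Thus $|W(x,y_Q,\xi')|\lesssim r$. Summing (5) over the net gives
$$|Q^*|\lesssim r^{-d/2}\,r^{(n+1)/2}=r=2^{kd}|Q|.$$

This proves (II) for $(T_j)$. By (1), $z$ is uniformly bi-Lipschitz in $y$ as well as in $x$. So (5) also holds for the measure in $y$ with $x$ fixed. The same argument with $x$ and $y$ interchanged proves (II) for $(T_j^*)$. The theorem follows for $n\ge2$.

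### Dimension one

Here $s=0$. Split each $a_j$ according to the sign of $\xi$. For $\pm\xi\ge R$ we have $\varphi(y,\xi)=\xi h_\pm(y)$, where $h_\pm=\partial_\xi\varphi(\cdot,\pm R)$. By (1) and hypothesis 1, $h_\pm$ is a bi-Lipschitz diffeomorphism whose derivatives of positive order are bounded. The substitution $y'=h_\pm(y)$ therefore reduces us to the phase $(x-y)\xi$, with amplitudes still bounded in $S^0$.

For this phase, integration by parts gives
$$|\partial_{x,y}^\alpha K_j|\lesssim2^{j(1+|\alpha|)}\langle2^j(x-y)\rangle^{-3}.$$
For $|\alpha|\le1$ the sum over $j$ is $O(|x-y|^{-1-|\alpha|})$. Lemma 2, applied before the substitution, supplies the $L^2$ bound. The Calderón–Zygmund theorem completes the proof. $\blacksquare$

## 5. The conditional form of the theorem

Ruzhansky and Sugimoto deduce their theorem from the following principle for general phases. We did not need it, but it too follows from Lemma 1. Its hypothesis involves $H^1$, so here we use interpolation, as they do. As usual, $P_a$ means the distributional limit of its frequency truncations.

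**Proposition** ([RS1, Theorem 2.3]). *Let $\Phi$ be real and smooth, with $\nabla_\xi\Phi-(x-y)\in S^0$. Assume:*

- *$P_a$ is bounded on $L^2$ for every $a\in S^0$;*
- *for every $a\in S^{-d/2}$, the operators $1_BP_a1_B$ and $1_BP_a^*1_B$ are bounded from $H^1$ to $L^1$, uniformly over the balls $B$ of any fixed radius.*

*Then $P_a$ is bounded on $L^p$ for every $a\in S^{-s}$.*

*Proof.* For test functions $f,g$, the functional $a\mapsto\langle P_af,g\rangle$ is a pointwise limit of continuous functionals on the Fréchet space $S^0$. By the Banach–Steinhaus theorem it is continuous. The same theorem then shows that the assumed $L^2$ bound, and in turn the assumed $H^1\to L^1$ bounds, are uniform on bounded sets of amplitudes.

By duality we may assume $p<2$. Truncate $a$ in frequency, put $\theta=2/p-1$, and set
$$a_w=e^{(w-\theta)^2}\langle\xi\rangle^{s-wd/2}a,\qquad0\le\operatorname{Re}w\le1.$$
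Then $a_\theta=a$. The analytic family $1_BP_{a_w}1_B$ is uniformly bounded on $L^2$ for $\operatorname{Re}w=0$, and from $H^1$ to $L^1$ for $\operatorname{Re}w=1$. The interpolation theorem of [FS] states that such a family is bounded on $L^p$ at $w=\theta$, with norm controlled by these two bounds. The bounds do not depend on the centre of $B$ or on the truncation. Apply Lemma 1 and remove the truncation. $\square$
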